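\documentclass[prb,preprint,eqsecnum]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\begin{document}

\title{Summing periodic Coulomb potentials in subquadratic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A method is given for computing the Coulomb interaction under periodic boundary
conditions to $p$ binary digits in $p^{3/2}(\log p)^{O(1)}$ bit operations. It
applies in three or more dimensions, to any orthorhombic or triclinic cell with a
rational metric and any displacement with rational fractional coordinates. In three
dimensions the double sums of Tyagi take about $p^{3}$ operations, and the best
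earlier methods known to us take about $p^{2}$. The potential is written as two
single series. One is long, but is summed exactly in integer arithmetic at a
logarithmic cost per term. The other has only $O(\sqrt p)$ terms. No parameter has to
be tuned. The same bound is obtained for self energies, forces, the Madelung
constants of NaCl and CsCl, and Lennard-Jones lattice sums. For arbitrary real cells
and displacements, a cost of $p^{1+o(1)}$ per pair is reached when many pairs are
evaluated together.
\end{abstract}

\maketitle

\section{Introduction}

The energy of an ionic crystal, or of a simulation box with periodic boundaries, is
built from one function: the potential of a unit charge together with all of its
images. Its regular part at the origin gives the self energy, and its values at
special points give the Madelung constants. The defining sum does not converge
absolutely and has to be transformed before it can be used. The classical
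transformation is that of Ewald~\cite{ewald}. Lekner~\cite{lekner} and
Sperb~\cite{sperb} found alternatives that contain no splitting parameter.
Tyagi~\cite{tyagi} reduced the potential of an orthorhombic cell to exponentially
convergent double sums, one aim being to avoid the difficulty of evaluating error
functions to high accuracy. Formulas of this kind are now available for triclinic
cells and for any dimension~\cite{tyagi2,robles}, and there are special series for the
NaCl constant~\cite{crandall,tyagi3}.

To compare these methods one may ask how many bit operations they need to reach an
error of $2^{-p}$. In three dimensions the double sums of Ref.~\onlinecite{tyagi}
require of order $p^{2}$ terms. Each is a $p$-bit number, so the cost is about
$p^{3}$. The Ewald sum, whose modern form is analyzed in Ref.~\onlinecite{buchheit},
has of order $p^{3/2}$ terms. For a crystal with rational data these fall into $O(p)$
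shells of equal radius, and the cost drops to $p^{2+o(1)}$. One can also integrate a
theta function numerically. Theta functions can be evaluated in nearly linear
time~\cite{elkies}, but quadrature uses at least of order $p$ nodes, and the cost is
again quadratic. Fast many-particle methods~\cite{darden,liang,gao} address a different
question, the dependence on the number of charges at a given accuracy.

The closest earlier work is that of Johansson~\cite{joh1,joh2}. He obtained the bound
$p^{3/2+o(1)}$ for Dirichlet $L$-functions and for a large class of one-dimensional
sums, by combining an Ewald-type splitting with fast evaluation of each term. The
bound rests on the fact that only $O(\sqrt p)$ terms occur in one dimension. As noted
in Sec.~1.6 of Ref.~\onlinecite{joh2}, the same approach gives this exponent only for
$L$-functions of degree one. The shell series of a crystal has $O(p)$ terms, like an
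$L$-function of degree two. Apart from isolated closed forms~\cite{borwein}, we know of
no subquadratic method for the three-dimensional potential, and of none for the
Madelung constant of NaCl.

In this paper we obtain the exponent $3/2$ for the Coulomb sum in every dimension
$d\ge3$. The reason is that the two halves of the Ewald sum need not have the same
cost per term. If the Gaussian factor is made a power of a rational number, a whole
shell in Fourier space is described by $O(\log p)$ bits, whereas a shell in real space
needs $p$ bits. It then pays to move the splitting point very far from its usual
position. The tools we use are known: binary splitting~\cite{haible} and the bit-burst
method~\cite{chud,vdh}. Shifting work to the cheaper half is familiar from
particle-mesh methods~\cite{darden}, and splitting points that give short rational
arguments are used in Ref.~\onlinecite{joh2}. What is new is the exact summation of
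an overlong Fourier series, and the resulting exponent.

Section II puts the $d$-dimensional sum into the required form, and Section III
determines its cost. Section IV treats the three-dimensional case, including forces
and arbitrary real data. Madelung constants and Lennard-Jones sums are the subject of
Section V, and Section VI discusses the results. Two technical steps are left to the
appendices.

\section{Coulomb sum in $d$ dimensions}

Let $d\ge3$ and $\nu=d/2-1$. The edges of the cell are the columns of a matrix $B$.
Its metric is $A=B^{T}B$ and its volume is $V=\sqrt{\det A}$. For a matrix $F$ we write
$F[\bk]=\bk^{T}F\bk$. A displacement is $\mathbf r=B\bx$, where $\bx$ holds the
fractional coordinates, and the images lie at the distances
$r_{\bn}=\sqrt{A[\bn+\bx]}$, $\bn\in\mathbb Z^{d}$. An orthorhombic cell has
$A=\operatorname{diag}(l_1^2,\dots,l_d^2)$.

As in Ref.~\onlinecite{tyagi}, the pair potential $G$ is the periodic solution with
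zero mean of
\begin{equation}
\nabla^{2}G=-C_d\Big(\sum_{\bn}\delta(\mathbf r+B\bn)-\frac1V\Big),
\qquad C_d=\frac{4\pi^{d/2}}{\Gamma(\nu)} .
\label{poisson}
\end{equation}
It behaves as $r^{-2\nu}$ near the origin, and the self term is
$G_{\rm self}=\lim_{r\to0}(G-r^{-2\nu})$. By Poisson summation,
\begin{equation}
\Theta(t)=t^{-d/2}\sum_{\bn}e^{-\pi r_{\bn}^{2}/t}
=\frac1V\sum_{\bk}e^{-\pi tA^{-1}[\bk]}\,e^{2\pi i\bk\cdot\bx}.
\label{theta}
\end{equation}
The Fourier coefficient of $G$ at $\bk\ne0$ is $C_d/(4\pi^2VA^{-1}[\bk])$. Comparing
coefficients shows that
\begin{equation}
G(\bx)=\frac{\pi^{\nu}}{\Gamma(\nu)}\int_0^\infty\Big(\Theta(t)-\frac1V\Big)dt .
\label{heat}
\end{equation}
We use the first form of $\Theta$ for $t<\tau$ and the second for $t>\tau$. This gives
Ewald's identity,
\begin{equation}
G(\bx)=\sum_{\bn}\frac{\Gamma(\nu,\pi r_{\bn}^{2}/\tau)}{\Gamma(\nu)\,r_{\bn}^{2\nu}}
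+\frac{\pi^{\nu-1}}{\Gamma(\nu)V}\Big(-\pi\tau+\sum_{\bk\ne0}
\frac{e^{-\pi\tau A^{-1}[\bk]}}{A^{-1}[\bk]}\cos(2\pi\bk\cdot\bx)\Big),
\label{ewald}
\end{equation}
where $\Gamma(\nu,z)$ is the upper incomplete gamma function. To obtain
$G_{\rm self}$ one sets $\bx=0$ and replaces the term $\bn=0$ by
$-(\pi/\tau)^{\nu}/\Gamma(\nu+1)$.

We call the cell \emph{rational} if $A$ is proportional to an integer matrix. This
covers the cubic lattices, ideal hexagonal close packing, and every orthorhombic cell
with rational ratios $l_i^2/l_j^2$. A change of the unit of length only multiplies $G$
by a constant, so we take $A$ itself to be an integer matrix. Then
\begin{equation}
\Delta=\det A,\qquad A^{*}=\Delta A^{-1}
\end{equation}
are an integer and an integer matrix. Let the displacement be rational as well,
$\bx=\ba/b$, with integers $0\le a_i<b$. The lattice points in both spaces now fall
into shells labeled by integers, and we count them by
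\begin{align}
\rho(j)&=\#\{\bn:\ A[b\bn+\ba]=j\},\label{rho}\\
c_{\ell}(m)&=\#\{\bk:\ A^{*}[\bk]=m,\ \ \bk\cdot\ba\equiv\ell \!\!\pmod b\},
\qquad 0\le \ell<b .\label{cl}
\end{align}

Next we choose the splitting point. For an integer $T\ge2$ put
\begin{equation}
q=1-\frac1T,\qquad \lambda=-\ln q,\qquad \tau=\frac{\Delta\lambda}{\pi},
\label{choice}
\end{equation}
so that $1/T\le\lambda\le2/T$. The Gaussian factor of the $m$th Fourier shell is then
exactly $q^{m}$, and Eq.~(\ref{ewald}) becomes
\begin{align}
G(\ba/b)&=\sum_{j\ge1}\rho(j)\Big(\frac{b^{2}}{j}\Big)^{\nu}
\frac{\Gamma\big(\nu,\pi^{2}j/(b^{2}\Delta\lambda)\big)}{\Gamma(\nu)}
+\frac{\pi^{\nu-1}\sqrt\Delta}{\Gamma(\nu)}
\Big(-\lambda+\sum_{\ell=0}^{b-1}S_\ell\cos\frac{2\pi\ell}{b}\Big),
\label{main}\\
S_\ell&=\sum_{m\ge1}\frac{c_\ell(m)}{m}\Big(1-\frac1T\Big)^{m}.
\label{S}
\end{align}
For $G_{\rm self}$ we take $\ba=0$, $b=1$ and add
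$-(\pi^{2}/\Delta\lambda)^{\nu}/\Gamma(\nu+1)$ to the right-hand side of
Eq.~(\ref{main}). These two equations are the form we need. Both series are single
sums in every dimension, and every term of $S_\ell$ is rational.

\section{Cost of the two series}

We write $\Ot(X)$ for $O(X)$ times a fixed power of $\log p$. Implied constants may
depend on $d$ and $A$, but not on $\ba$, $b$, $T$ or $p$. We assume
\[
b\le p,\qquad \max(2,\Delta)\le T\le p ,
\]
which makes $\tau<1$. Two standard facts will be used. Integers of $n$ bits can be
multiplied in $O(n\log n)$ bit operations~\cite{harvey}. Quotients, square roots,
$\pi$ and the elementary functions can be found to $n$ bits with at most a further
factor $\log n$~\cite{brent}.

Let us first see where the series may be cut. The sum of a nonnegative unimodal
function over the integers is at most its maximum plus its integral. Hence, for real
$y$ and $s>0$,
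\begin{equation}
\sum_{n\in\mathbb Z}e^{-s(n+y)^{2}}\le1+\sqrt{\pi/s}.
\label{gauss}
\end{equation}
Let $\mu>0$ be a lower bound for the eigenvalues of $A$ and of $A^{*}$. For the
Fourier shells beyond $N$, Eq.~(\ref{gauss}) gives
\begin{equation}
\sum_{\ell}\sum_{m>N}\frac{c_\ell(m)}{m}q^{m}
\le q^{N/2}\sum_{\bk}q^{A^{*}[\bk]/2}
\le e^{-N/2T}\Big(1+\sqrt{2\pi T/\mu}\Big)^{d}.
\label{tailF}
\end{equation}
For the images beyond a radius $R\ge1$ we return to Eq.~(\ref{heat}). Apart from the
factor $\pi^\nu/\Gamma(\nu)$, they contribute
\begin{align}
\int_0^{\tau}t^{-d/2}\sum_{r_{\bn}>R}e^{-\pi r_{\bn}^{2}/t}\,dt
&\le\int_0^{\tau}e^{-\pi R^{2}/2t}\Big(t^{-1/2}+\sqrt{2/\mu}\Big)^{d}dt\nonumber\\
&\le e^{-\pi R^{2}/4\tau}\int_0^{1}e^{-\pi/4t}\Big(t^{-1/2}+\sqrt{2/\mu}\Big)^{d}dt .
\label{tailR}
\end{align}
The last integral is a finite constant, and $\tau\le2\Delta/(\pi T)$. Each truncation
error in $G$ is therefore below $2^{-p-2}$ for suitable
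\begin{equation}
N=O(pT),\qquad R^{2}=O(p/T).
\label{cut}
\end{equation}

The real-space series now runs over $j\le J=\lfloor b^{2}R^{2}\rfloor$. Most of these
shells are empty, because $A[b\bn+\ba]\equiv A[\ba]\pmod b$. At most
$bR^{2}+1=O(bp/T)$ of them are occupied.

The counts cannot be found by listing lattice points. Already for $d=3$ there are
about $N^{3/2}$ points in Fourier space, which is too many. In Appendix A it is shown
that all $c_\ell(m)$ with $m\le N$ can be computed in $\Ot(bN)$ operations, and all
$\rho(j)$ with $j\le J$ in $\Ot(J)$ operations. Since $b\le p$, these costs are
$\Ot(bpT)$ and $\Ot(bp^{2}/T)$.

We now sum the Fourier series. Adding its terms one by one to $p$ bits would cost
$Np$. Instead we find the truncated sum exactly, by binary splitting. Fix $\ell$, and
for $1\le u<v\le N+1$ write
\begin{equation}
\sum_{m=u}^{v-1}\frac{c_\ell(m)}{m}\,q^{m-u}=\frac{P_{uv}}{Q_{uv}\,T^{\,v-u}},
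\qquad Q_{uv}=u(u+1)\cdots(v-1).
\end{equation}
Then $P_{u,u+1}=Tc_\ell(u)$, and for $u<w<v$,
\begin{equation}
P_{uv}=P_{uw}Q_{wv}T^{\,v-w}+(T-1)^{w-u}P_{wv}Q_{uw},\qquad Q_{uv}=Q_{uw}Q_{wv}.
\label{split}
\end{equation}
The numbers $m$, $T$ and $c_\ell(m)$ are all bounded by a power of $p$. Thus $P_{uv}$,
$Q_{uv}$, $T^{v-u}$ and $(T-1)^{v-u}$ are integers of $O((v-u)\log p)$ bits. If $w$ is
always taken at the midpoint, the recursion has $O(\log N)$ levels, and the integers on
any one level have $O(N\log p)$ bits in total. The truncated sum
$qP_{1,N+1}/(Q_{1,N+1}T^{N})$ is therefore obtained in $\Ot(N)$ operations, including
the final division. All $b$ sums, and their combination with the cosines, cost
$\Ot(bpT)$.

It remains to evaluate the occupied shells in real space. By Eq.~(\ref{cut}), the
argument $z=\pi r_{\bn}^2/\tau$ of the incomplete gamma function lies between
$p^{-O(1)}$ and $O(p)$. A fixed number of applications of
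\begin{equation}
\Gamma(s+1,z)=s\,\Gamma(s,z)+z^{s}e^{-z}
\label{rec}
\end{equation}
reduces $\Gamma(\nu,z)$ to $\Gamma(1,z)=e^{-z}$ for even $d$, and to
$\Gamma(\tfrac12,z)=\sqrt\pi\erfc\sqrt z$ for odd $d$. Appendix B shows that the error
function costs $\Ot(p)$, uniformly in this range. The real-space series thus costs
$\Ot(bp^{2}/T)$. All factors in Eq.~(\ref{main}), their derivatives with respect to
$z$, and the number of summands are bounded by a power of $p$. Working with
$p+O(\log p)$ bits therefore keeps the total rounding error below $2^{-p-1}$.

Adding the contributions, the cost is
\begin{equation}
\Ot\Big(b\,pT+\frac{b\,p^{2}}{T}\Big).
\label{cost}
\end{equation}
The usual Ewald sum has $T$ of order one and is quadratic. The two terms balance at
\begin{equation}
T=\max\big(2,\Delta,\lceil\sqrt p\,\rceil\big),
\label{T}
\end{equation}
and we have proved the main result of this paper.

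\medskip\noindent\textbf{Result 1.} \emph{Fix $d\ge3$ and a positive definite integer
metric $A$. Let $\bx\notin\mathbb Z^d$ have rational coordinates with common
denominator $b\le p$. Then $G(\bx)$ can be computed deterministically, with error at
most $2^{-p}$, in $b\,p^{3/2}(\log p)^{O(1)}$ bit operations. The same holds for
$G_{\rm self}$, with $b=1$. In particular, for any fixed rational cell and rational
displacement the cost is $p^{3/2}(\log p)^{O(1)}$.}

\section{Coulomb sum in three dimensions}

For $d=3$, Eq.~(\ref{main}) reads
\begin{equation}
G(\ba/b)=b\sum_{j\ge1}\frac{\rho(j)}{\sqrt j}
\erfc\Big(\frac{\pi}{b}\sqrt{\frac{j}{\Delta\lambda}}\Big)
+\frac{\sqrt\Delta}{\pi}\Big(-\lambda+\sum_{\ell=0}^{b-1}S_\ell\cos\frac{2\pi\ell}{b}\Big),
\label{g3}
\end{equation}
and the extra term in $G_{\rm self}$ is $-2\sqrt{\pi/(\Delta\lambda)}$. The procedure is
as follows. We fix $T$ by Eq.~(\ref{T}) and read off $N$ and $R$ from
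Eqs.~(\ref{tailF}) and (\ref{tailR}). We then generate the counts, apply
Eq.~(\ref{split}) to each $S_\ell$, and add $O(b\sqrt p)$ error functions. The same
steps serve for the whole cell, with no separate treatment of close pairs. The energy
of a fixed crystal with rational positions is a finite combination of values of $G$
and $G_{\rm self}$, plus an elementary surface term~\cite{deleeuw}, so it also costs
$\Ot(p^{3/2})$.

Forces have the same structure. Put $\phi(\xi)=\xi^{-1/2}\erfc\sqrt{\pi\xi/\tau}$, so
that $\phi'(\xi)=-\phi(\xi)/(2\xi)-e^{-\pi\xi/\tau}/(\xi\sqrt\tau)$. Differentiating
Eq.~(\ref{ewald}) and collecting shells gives
\begin{equation}
\frac{\partial G}{\partial x_i}=\frac2b\sum_{j\ge1}\rho^{(i)}(j)\,\phi'\Big(\frac{j}{b^{2}}\Big)
-2\sqrt\Delta\sum_{\ell=0}^{b-1}\sin\frac{2\pi\ell}{b}\sum_{m\ge1}\frac{c^{(i)}_\ell(m)}{m}q^{m}.
\end{equation}
Here $\rho^{(i)}$ and $c_\ell^{(i)}$ count the points in Eqs.~(\ref{rho}) and (\ref{cl})
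with the integer weights $(A(b\bn+\ba))_i$ and $k_i$. Appendix A covers such weights.
Since $|k_i|/m$ is bounded, Eq.~(\ref{tailF}) changes only by a constant factor. The
integrand in Eq.~(\ref{tailR}) gains a factor $O(r_{\bn}/t)$, which is absorbed by
halving the Gaussian exponent. Thus Eq.~(\ref{cut}) still holds, and the force obeys
the bound of Result 1.

For large denominators the dependence on $b$ can be improved. There are only
$O(R^{3})$ images within the radius $R$, and we may simply list them. The second term
of Eq.~(\ref{cost}) is then replaced by $p\,(p/T)^{3/2}$. Taking $T$ of order
$p^{3/5}b^{-2/5}$ gives the cost $\Ot(b^{3/5}p^{8/5})$. This is better than Result 1 for
$b>p^{1/4}$, and it is subquadratic for $b\le p^{2/3-\varepsilon}$.

When the cell or the displacement is an arbitrary real quantity there are no shells,
and the argument above does not apply. If many pairs are needed in the same cell,
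however, the work can be shared. We use a general theorem of Ghosh \textit{et
al.}~\cite{ghosh}, which builds on Kedlaya and Umans~\cite{ku}. Consider a polynomial in
three variables, of degree less than $D$ in each, with coefficients in $(-1,1)$. The
theorem states that its values at $K$ points of $(-1,1)^3$ can be found
deterministically, each with error $2^{-p}$, in time $((K+D^{3})p)^{1+o(1)}$, for all
sufficiently large $D$ and $p$. Real inputs are assumed to be available to $n$ bits in
time $n(\log n)^{O(1)}$.

Fix a real metric $A$ and set $\tau=1$ in Eq.~(\ref{ewald}). Choose $n_0$ so that
$\operatorname{Re}A[\bn+\bx]\ge A[\bn]/2$ whenever $|\bn|>n_0$ and $\bx$ is complex with
all $|x_i|\le3$. Define
\begin{equation}
H(\bx)=G(\bx)-\sum_{|\bn|\le n_0}\frac1{r_{\bn}} .
\end{equation}
In $H$, each near image contributes $-\erf(\sqrt\pi r_{\bn})/r_{\bn}$, which is an entire
function of $r_{\bn}^{2}$. The far images and the Fourier terms are holomorphic for
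$|x_i|<3$, and decay there like Gaussians in $\bn$ and $\bk$. Hence $H$ is holomorphic in
this polydisc, and its Taylor coefficients satisfy $|h_\alpha|\le C\,2^{-|\alpha|}$.

We keep the terms of degree less than $D$ in each variable, and compute their
coefficients from Cauchy's formula by the trapezoidal rule, with $D$ nodes on each
circle $|x_i|=1$. The truncation and aliasing errors on $[-\frac12,\frac12]^{3}$ are
both $O(2^{-D})$, so $D=p+O(1)$ suffices. Each of the $D^3$ values of $H$ needs
$O(p^{3/2})$ terms with arguments of size $O(p)$, and each term can be found from a
power series in polynomial time. After dividing the polynomial by a constant we apply
the theorem. Finally we restore the fixed number of terms $1/r_{\bn}$, at a cost
$\Ot(p)$ per point. This proves the following complement to Result 1.

\medskip\noindent\textbf{Result 2.} \emph{Fix any real three-dimensional cell. The values
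of $G$ at $K$ real points of $[-\frac12,\frac12]^{3}$, at distance at least $2^{-p}$ from
the origin, can be computed with error $2^{-p}$ in time $(Kp)^{1+o(1)}+p^{O(1)}$.}

\medskip\noindent
Once $K$ is a sufficiently large power of $p$, the cost per pair is $p^{1+o(1)}$. The
exponent cannot be lowered, since $p$ bits must be written for each pair.

\section{Madelung constants}

Take the unit cube, $A=I$, and let $r_3(m)$ be the number of integer triples whose
squares add up to $m$. In the normalization of Ref.~\onlinecite{tyagi},
\begin{equation}
M_{\rm CsCl}=G(\tfrac12,\tfrac12,\tfrac12)-G_{\rm self},\qquad
M_{\rm NaCl}=-\frac12\sum_{\ba\in\{0,1\}^{3}}(-1)^{a_1+a_2+a_3}\,G(\ba/2),
\end{equation}
where $G(0)$ stands for $G_{\rm self}$. We insert Eq.~(\ref{g3}) and use two facts. The
sum of three integers has the parity of the sum of their squares. All three are odd
exactly when the sum of their squares is $3$ modulo $8$. The outcome is
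\begin{align}
M_{\rm NaCl}={}&\sqrt{\frac\pi\lambda}
-\frac4\pi\sum_{m\equiv3\,(8)}\frac{r_3(m)}{m}q^{m}
-\sum_{j\ge1}(-1)^{j}\frac{r_3(j)}{\sqrt j}\erfc\Big(\frac\pi2\sqrt{\frac j\lambda}\Big),
\label{nacl}\\
M_{\rm CsCl}={}&2\sqrt{\frac\pi\lambda}
-\frac2\pi\sum_{m\ {\rm odd}}\frac{r_3(m)}{m}q^{m}
+2\sum_{j\equiv3\,(8)}\frac{r_3(j)}{\sqrt j}\erfc\Big(\frac\pi2\sqrt{\frac j\lambda}\Big)
\nonumber\\
&-\sum_{j\ge1}\frac{r_3(j)}{\sqrt j}\erfc\Big(\pi\sqrt{\frac j\lambda}\Big).
\label{cscl}
\end{align}
As identities these are instances of Ewald's formula and hold for every
$q=e^{-\lambda}$ in $(0,1)$. With $q=1-1/\lceil\sqrt p\,\rceil$ they need $O(p^{3/2})$
rational terms and $O(\sqrt p)$ error functions. The $r_3(m)$ come from cubing the
series $\sum_nX^{n^{2}}$. Both constants are therefore obtained to $p$ bits in
$p^{3/2}(\log p)^{O(1)}$ operations.

The method also gives the inverse-power sums $Z(s)=\sum_{\bn\ne0}A[\bn]^{-s}$ of a
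rational three-dimensional lattice, for any fixed integer $s\ge2$. The Lennard-Jones
potential requires $s=3$ and $s=6$. Here the two spaces exchange their roles. We start
from
\[
Z(s)=\frac{\pi^{s}}{\Gamma(s)}\int_0^\infty t^{s-1}\sum_{\bn\ne0}e^{-\pi tA[\bn]}\,dt ,
\]
split the integral at $t_0=\lambda/\pi$, and apply Poisson summation for $t<t_0$. With
the counts taken at $\ba=0$, $b=1$, we find
\begin{align}
Z(s)={}&\sum_{i=0}^{s-1}\frac{\lambda^{i}}{i!}\sum_{m\ge1}\frac{\rho(m)}{m^{s-i}}q^{m}
+\frac{\pi^{s}}{\Gamma(s)}\Big(\frac{t_0^{\,s-3/2}}{(s-\frac32)\sqrt\Delta}-\frac{t_0^{\,s}}{s}\Big)
\nonumber\\
&+\frac{\pi^{s}}{\Gamma(s)\sqrt\Delta}\sum_{j\ge1}c_0(j)
\Big(\frac{\pi j}{\Delta}\Big)^{s-3/2}\Gamma\Big(\frac32-s,\frac{\pi^{2}j}{\Delta\lambda}\Big).
\end{align}
The counts grow polynomially, and $\Gamma(\frac32-s,z)\le e^{-z}$ for $z\ge1$. So it is
enough to keep $m=O(pT)$ and $j=O(p/T)$. Each sum over $m$ is handled by
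Eq.~(\ref{split}), with $Q_{uv}$ replaced by $Q_{uv}^{s-i}$. The incomplete gamma
functions reduce to $\erfc$ by Eq.~(\ref{rec}). The cost is again $\Ot(p^{3/2})$.

\section{Conclusion}

For rational cells and displacements, the periodic Coulomb potential has been reduced
to two single series that yield $p$ bits in $p^{3/2}(\log p)^{O(1)}$ operations. The
exponent is the same in every dimension $d\ge3$ and for every cell shape. In three
dimensions it should be compared with $3$ for the double sums of
Ref.~\onlinecite{tyagi}, and with $2$ for the Ewald sum grouped into shells. It equals
the best exponent known to us for one-dimensional sums such as
$\zeta(1/2)$~\cite{joh1,joh2}. The logarithmic interaction in two dimensions was left
aside because it has a closed form in theta functions.

The two objections raised against the Ewald sum in Ref.~\onlinecite{tyagi} do not
arise here. The splitting point is prescribed by Eq.~(\ref{T}). Error functions do
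occur, but only $O(\sqrt p)$ of them for a fixed displacement, and each is computed to
full accuracy in nearly linear time.

Our bounds are asymptotic in the precision. We have not implemented the method, and we
claim no gain at the accuracy of an ordinary simulation. As described, it needs
$\Ot(bp^{3/2})$ bits of memory. Result 2 holds for arbitrary real data, but only as a
cost per pair in a very large batch, and it owes its strength to the general theorem
of Ref.~\onlinecite{ghosh}. We do not know whether a single value at an arbitrary real
displacement can be found in subquadratic time. The slab geometry also remains open,
because there both halves of the Ewald sum contain error functions.

\appendix

\section{Shell counts}

Let $F$ be $A$ or $A^{*}$. Apply Gram--Schmidt orthogonalization over the rationals and
clear denominators. This gives a nonsingular integer matrix $U$ with
$U^{T}FU=\operatorname{diag}(\delta_1,\dots,\delta_d)$, where the $\delta_i$ are positive
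integers. Put $h=|\det U|$, so that $hU^{-1}$ is an integer matrix. Every integer vector
is uniquely of the form $\be+U\bv$, where $\bv\in\mathbb Z^{d}$ and $\be$ runs over $h$
coset representatives. These data depend only on the cell.

Take $F=A^{*}$ and $\bk=\be+U\bv$, and let $\boldsymbol\sigma=hU^{-1}\be$. Then
$h^{2}A^{*}[\bk]=\sum_i\delta_i(hv_i+\sigma_i)^{2}$, and therefore
\begin{equation}
\sum_{\bk}X^{h^{2}A^{*}[\bk]}\,Y^{\bk\cdot\ba}
=\sum_{\be}Y^{\be\cdot\ba}\prod_{i=1}^{d}\ \sum_{v\in\mathbb Z}
X^{\delta_i(hv+\sigma_i)^{2}}\,Y^{v\,(U^{T}\ba)_i}.
\label{genF}
\end{equation}
We compute the right-hand side modulo $X^{h^{2}N+1}$ and $Y^{b}-1$. The coefficient of
$X^{h^{2}m}Y^{\ell}$ is $c_\ell(m)$. Only $h(d-1)$ polynomial products are required. Each
polynomial has $O(bN)$ coefficients, and each coefficient has $O(\log p)$ bits, because
it counts lattice points in a ball of radius $O(\sqrt N)$. By writing the coefficients
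into separate blocks of a long integer, each product becomes one multiplication of
integers with $O(bN\log p)$ bits. The cost is $\Ot(bN)$.

For $F=A$ and $\bn=\be+U\bv$, let $\boldsymbol\sigma'=hU^{-1}(b\be+\ba)$. In the same way,
\begin{equation}
\sum_{\bn}X^{h^{2}A[b\bn+\ba]}
=\sum_{\be}\prod_{i=1}^{d}\ \sum_{v\in\mathbb Z}X^{\delta_i(hbv+\sigma'_i)^{2}} .
\label{genR}
\end{equation}
Working modulo $X^{h^{2}J+1}$ gives all $\rho(j)$ with $j\le J$ in $\Ot(J)$ operations.

The weights needed for the forces are, on each coset, of the form
$w_0+\sum_iw_iv_i$ with integer $w_i$ of $O(\log p)$ bits. The weighted series is then a
combination of $d+1$ products like those above, in which at most one factor carries the
extra weight $v$. Positive and negative coefficients can be multiplied separately, and
the cost bounds are unchanged.

\section{Error function}

We show that $\int_0^{y}e^{-v^{2}}dv$ can be computed with error $2^{-p}$ in $\Ot(p)$
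operations, uniformly for $0\le y=O(\sqrt p)$. This is the bit-burst
method~\cite{chud,vdh}, applied to the incomplete gamma function in
Ref.~\onlinecite{joh1}. We include the argument because the uniformity in $y$ is
essential.

Put $y_0=0$ and $y_i=2^{-2^{i}}\lfloor2^{2^{i}}y\rfloor$ for $i\ge1$. Stop at the first
$i$ with $2^{i}\ge p+2$. The omitted part of the integral is at most $2^{-p-2}$, and
there are $O(\log p)$ steps. With $g=y_{i+1}-y_i$, one step is
\begin{equation}
\int_{y_i}^{y_{i+1}}e^{-v^{2}}dv=e^{-y_i^{2}}\sum_{n\ge0}\frac{\beta_ng^{n+1}}{n+1},
\qquad \sum_{n\ge0}\beta_nv^{n}=e^{-2y_iv-v^{2}} .
\label{step}
\end{equation}
Cauchy's estimate on the circle of radius $\varrho=2(y+1)$ gives
$|\beta_n|\le e^{2\varrho^{2}}\varrho^{-n}$, and $\varrho^{2}=O(p)$. Also
$g/\varrho\le2^{-2^{i}}$ for every $i\ge0$. Hence $O(p/2^{i})$ terms of
Eq.~(\ref{step}) make the remainder smaller than $2^{-2p}$.

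Let $u_n=\beta_ng^{n+1}$, and let $s_n$ be the sum of the first $n$ terms of the series.
Differentiating the generating function gives
\begin{equation}
u_{n+1}=-\frac{2y_ig\,u_n+2g^{2}u_{n-1}}{n+1},\qquad s_{n+1}=s_n+\frac{u_n}{n+1},
\end{equation}
with $u_{-1}=s_0=0$ and $u_0=g$. Thus the vector $(u_n,u_{n-1},s_n)$ is advanced by a
$3\times3$ rational matrix. Its common denominator and its numerators have
$O(2^{i}+\log p)$ bits. We multiply the $O(p/2^{i})$ matrices exactly in a balanced
tree, as in Eq.~(\ref{split}). Each level holds $O(p\log p)$ bits, so the product costs
$\Ot(p)$.

The full series in Eq.~(\ref{step}) equals $\int_0^ge^{-2y_iv-v^2}dv$, which lies between
$0$ and $g$. The factor $e^{-y_i^{2}}$ is therefore needed only to $p+O(\log p)$ bits.
Adding the $O(\log p)$ steps gives the stated bound.

\end{document}
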